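\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}

\title[The symmetric group on ordered pairs]{An elementary proof that the symmetric group on ordered pairs is graph-restrictive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a vertex-transitive group of automorphisms of a finite connected graph, and suppose that the local action is that of $\sym(n)$ on ordered pairs. Morgan showed, by means of a pushing up theorem, that only the identity of $G$ fixes a ball of radius three pointwise. We give a short proof of his theorem, with the same bound for every $n$, that uses only textbook group theory.
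\end{abstract}

\maketitle

\section{Introduction}

Groups are finite throughout, and graphs are finite, simple and connected. Suppose that $G\leqslant\aut(\Gamma)$ is transitive on the vertices of a graph $\Gamma$. The stabiliser $G_x$ of a vertex $x$ induces a permutation group on the set $\Gamma(x)$ of neighbours of $x$, called the \emph{local action}. If it is permutationally isomorphic to $L$, then $(\Gamma,G)$ is a \emph{locally $L$ pair}. Write $G_x^{[i]}$ for the subgroup of $G$ fixing every vertex within distance $i$ of $x$. The group $L$ is \emph{graph-restrictive} \cite{verret} if one value of $i$ gives $G_x^{[i]}=1$ in all locally $L$ pairs. Weiss \cite{WeissC} conjectured that all primitive groups have this property. Poto\v{c}nik, Spiga and Verret \cite{psv} conjectured that a transitive group has it precisely when it is \emph{semiprimitive}, meaning that all of its intransitive normal subgroups are semiregular.

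Among the small cases left open in \cite{psv} were the Frobenius group $3^2{:}2$ of degree nine and the action of $\sym(4)$ on twelve ordered pairs. Giudici and Morgan \cite{GM} settled the first. Morgan \cite{Morgan} settled the second as part of the following result, of which we give a new proof.

\begin{theorem}[Morgan]
\label{thm:main}
For $n\geqslant 3$, let $L$ be $\sym(n)$ in its action on the ordered pairs of distinct elements of $\{1,\ldots,n\}$. If $(\Gamma,G)$ is a locally $L$ pair and $x$ is a vertex of $\Gamma$, then
\begin{enumerate}
\item $G_x^{[1]}=1$ when $n=3$;
\item $G_x^{[2]}=1$ when $n=5$ or $n\geqslant 7$;
\item $G_x^{[3]}=1$ when $n=4$ or $n=6$.
\end{enumerate}
\end{theorem}

The proof in \cite{Morgan} starts from Spiga's Thompson--Wielandt theorem \cite{SpigaTW}. It treats $n=5$ with the Thompson subgroup and the $3$-modular representations of $\SL(2,5)$, and it treats $n=4$ and $n=6$ with Stellmacher's pushing up theorem \cite{Stellmacher}. None of these is needed here. We follow an elementary abelian normal subgroup $V_x$ of $G_x$ along a path until it first acts nontrivially on a neighbourhood, and two choices keep the argument short. First, for $n=4,6$ we take $V_x$ inside $G_x^{[2]}$. The path then has length at least two, and we need only reach a contradiction, without determining any module or chief factor. Second, the stabiliser of an ordered pair lies in two copies of $\sym(n-1)$, and at least one of them fails to normalise $V_xV_y$, where $y$ is the corresponding neighbour. Using only that copy, we can argue as if the local action were $2$-transitive.

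The idea of using these two overgroups is Morgan's \cite{Morgan}, and our opening reduction is a special case of the usual Thompson--Wielandt argument. The path argument is the amalgam method of Goldschmidt \cite{Goldschmidt}. In particular, the shifting of critical paths and the use of a Frattini subgroup are modelled on \cite[Section 10.3]{KS} and \cite{Stellmacher}. The closest precedent for an imprimitive local action is \cite{GM}, where blocks of size three are used to bound the critical distance by two.

Section 2 contains notation and three easy lemmas, and Section 3 contains the proof of Theorem~\ref{thm:main}. Section 4, which the proof does not use, gives a small example showing that the bound for $n=4$ is attained.

\section{Preliminaries}

From now on $L$ and $(\Gamma,G)$ are as in Theorem~\ref{thm:main}, and $e=\{x,y\}$ is an edge. We put $G_{xy}=G_x\cap G_y$ and $G_{xy}^{[i]}=G_x^{[i]}\cap G_y^{[i]}$. As $G$ is transitive on arcs, the setwise stabiliser $G_e$ contains an element interchanging $x$ and $y$, and whatever we prove about $(x,y)$ holds for every arc. We identify $\Gamma(x)$ with the set of ordered pairs in such a way that $G_x$ induces $L$ and $y=(1,2)$. The first lemma is standard.

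\begin{lemma}[Hauptlemma]
\label{lem:haupt}
A subgroup $K$ of $G_{xy}$ is trivial if it is normalised by $G_e$ and by a subgroup of $G_x$ that is transitive on $\Gamma(x)$.
\end{lemma}

\begin{proof}
The stabilisers of $x$ and $y$ in $N_G(K)$ are transitive on $\Gamma(x)$ and $\Gamma(y)$ respectively. By connectivity $N_G(K)$ is edge-transitive, and as it reverses $e$ it is vertex-transitive. Its normal subgroup $K$ fixes one vertex, so it fixes all of them.
\end{proof}

We write $O_p(X)$ for the largest normal $p$-subgroup of a group $X$, and $E(X)$ for the subgroup generated by its components, that is, its subnormal quasisimple subgroups. If $X$ is a $p$-group, then $\Omega_1(Z(X))$ is the largest elementary abelian subgroup of its centre. We use three facts from \cite{KS}.
\begin{itemize}
\item If $N$ is normal in $X$, then each component of $X$ lies in $N$ or centralises $N$.
\item If $[A,B,C]=[A,C,B]=1$, then $[B,C]$ centralises $A$ (the Three Subgroups Lemma).
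\item The Frattini subgroup $\Phi(X)$ of a $2$-group $X$ is generated by the squares in $X$.
\end{itemize}

\begin{lemma}
\label{lem:cent}
Let $n\geqslant4$. Suppose that $X$ is normal in $G_x$ and contains a nontrivial subgroup of $G_{xy}$ that is normal in $G_e$. Then the group induced by $C_{G_x}(X)$ on $\Gamma(x)$ is trivial, or $n=4$ and it is the normal four-group of $L$. In particular, $C_{G_{xy}}(X)\leqslant G_x^{[1]}$.
\end{lemma}

\begin{proof}
The induced group is normal in $L$, and it is intransitive by the Hauptlemma, so it does not contain $\alt(n)$. The normal four-group of $\sym(4)$ is semiregular on ordered pairs.
\end{proof}

\begin{lemma}
\label{lem:sym}
Let $n\in\{4,6\}$, let $\alpha=(1,2)$ and $\beta=(1,3)$, and let $T_i$ be the stabiliser of the point $i$ in $\sym(n)$. Then $\langle L_\alpha,O_2(L_\beta)\rangle=T_1$, and $[O_2(L_\alpha),O_2(L_\beta)]$ contains a $3$-cycle.
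\end{lemma}

\begin{proof}
Put $s=1$ if $n=4$ and $s=(5\,6)$ if $n=6$. Then $(3\,4)s\in O_2(L_\alpha)$ and $(2\,4)s\in O_2(L_\beta)$, and the commutator of these two elements is a $3$-cycle. Also $O_2(L_\beta)$ lies in $T_1$ but not in the maximal subgroup $L_\alpha$ of $T_1$.
\end{proof}

\section{Proof of the main theorem}

For $n=3$ the group $L$ is regular, so $G_x^{[1]}=G_{xy}$ and the Hauptlemma gives $G_x^{[1]}=1$. Let $n\geqslant4$, and put $k=2$ if $n\in\{4,6\}$ and $k=1$ otherwise. Since $G_x^{[k+1]}\leqslant G_{xy}^{[k]}$, it is enough to derive a contradiction from the assumption
\[
D:=G_{xy}^{[k]}\neq1 .
\]

By Lemma~\ref{lem:cent} we have $C_{G_{xy}}(G_x^{[1]})\leqslant G_x^{[1]}$, so every component of $G_{xy}$ lies in $G_x^{[1]}$. Hence $E(G_{xy})=E(G_x^{[1]})$ is normal in both $G_e$ and $G_x$, and is therefore trivial. A minimal normal subgroup of $G_{xy}$ contained in $D$ is thus abelian, and we may fix a prime $p$ with $O_p(G_{xy})\cap D\neq1$. For adjacent vertices $u$ and $v$ define
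\[
S_{uv}=O_p(G_{uv}),\qquad Q_u=O_p(G_u^{[1]}),\qquad V_u=\Omega_1(Z(Q_u))\cap G_u^{[k]} .
\]
Then $Q_u=S_{uv}\cap G_u^{[1]}$, and $V_u$ is an elementary abelian normal subgroup of $G_u$ centralised by $Q_u$.

The Hauptlemma gives $S_{xy}\neq Q_x$, so $S_{xy}$ induces a nontrivial normal $p$-subgroup of $L_{(1,2)}\cong\sym(n-2)$. Consequently $S_{xy}$ induces $O_p(L_{(1,2)})$, and
\[
(n,p)\in\{(4,2),(5,3),(6,2)\},\qquad |S_{xy}:Q_x|=n-2 .
\]
This disposes of $n\geqslant7$. The group $\Omega_1(Z(S_{xy}))\cap D$ is nontrivial and normal in $G_e$. It lies in $S_{xy}\cap G_x^{[1]}=Q_x$, and hence in $V_x$. So $V_x\neq1$, and Lemma~\ref{lem:cent} applies with $X=V_x$.

\begin{claim}
\label{cl:index}
If $t\in S_{xy}\setminus Q_x$, then $|V_x:C_{V_x}(t)|\geqslant n-2$, and the inequality is strict when $n=5$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:cent}, $t$ does not centralise $V_x$. This settles $n=4$, and for $n=5,6$ it remains to exclude the index $p$. Here $t$ induces a $3$-cycle or a double transposition, respectively. Since $(1\,2\,3)(3\,4\,5)$ and $(1\,2)(3\,4)\cdot(2\,3)(4\,5)$ are $5$-cycles, there is a $G_x$-conjugate $t'$ of $t$ such that $tt'$ induces a $5$-cycle. As $C_{G_x}(V_x)\leqslant G_x^{[1]}$, the automorphism of $V_x$ induced by $tt'$ has order divisible by $5$.

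If the index were $p$, then $tt'$ would centralise a subgroup $W$ of index at most $p^2$ in $V_x$. But the automorphisms of $V_x$ centralising $W$ form an extension of a $p$-group by $\GL(V_x/W)$, and $5$ divides neither $|\GL(2,2)|=6$ nor $|\GL(2,3)|=48$.
\end{proof}

Since $V_x$ moves some vertex, there are vertices $u,v$ with $V_u\nleqslant Q_v$. Let $b\geqslant1$ be the least distance between two such vertices. Thus
\[
V_u\leqslant Q_v\quad\text{and}\quad [V_u,V_v]=1\qquad\text{whenever } d(u,v)<b .
\]
Call a walk $(v_0,\ldots,v_b)$ \emph{critical} if $V_{v_0}\nleqslant Q_{v_b}$. In subscripts we abbreviate $v_i$ to $i$.

\begin{claim}
\label{cl:crit}
We have $n\neq5$. If $(v_0,\ldots,v_b)$ is critical, then $S_{01}=V_bQ_0$ and $S_{b-1,b}=V_0Q_b$, and
\[
[V_0,S_{01}]=[V_0,V_b]=[S_{b-1,b},V_b]\leqslant V_0\cap V_b .
\]
\end{claim}

\begin{proof}
Take a critical walk. Then $V_0\leqslant Q_{b-1}\leqslant S_{b-1,b}$ and $V_b\leqslant Q_1\leqslant S_{01}$. By Claim~\ref{cl:index}, $V_0$ does not centralise $V_b$, so there exists $t\in V_b\setminus Q_0$. In particular, the reversed walk is critical too. As $t$ centralises $V_0\cap Q_b$,
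\[
|V_0:C_{V_0}(t)|\leqslant|V_0Q_b:Q_b|\leqslant|S_{b-1,b}:Q_b|=n-2 .
\]
Claim~\ref{cl:index} now gives $n\neq5$ and $S_{b-1,b}=V_0Q_b$. By symmetry $S_{01}=V_bQ_0$. The commutator relations follow because $Q_0$ centralises $V_0$, $Q_b$ centralises $V_b$, and $V_0$ and $V_b$ normalise each other.
\end{proof}

We are left with $n\in\{4,6\}$ and $p=k=2$. Now $V_x\leqslant S_{xy}\cap G_y^{[1]}=Q_y$, so $b\geqslant2$.

The group $V_xV_y$ is a nontrivial subgroup of $G_{xy}$ that is normal in $G_e$. Since $\langle T_1,T_2\rangle=L$, the Hauptlemma shows that the preimages of $T_1$ and $T_2$ in $G_x$ do not both normalise it. Reversing all ordered pairs commutes with $L$, so we may choose our labelling of $\Gamma(x)$, still with $y=(1,2)$, so that
\begin{center}
\emph{the preimage $M$ of $T_1$ in $G_x$ does not normalise $V_xV_y$.}
\end{center}
Let $y'$ be the neighbour $(1,3)$ of $x$, and call a $2$-arc \emph{straight} if it lies in the $G$-orbit of $(y,x,y')$. The group $M$ is $2$-transitive on the $n-1$ neighbours $(1,j)$, so any two of them are the ends of a straight $2$-arc through $x$. By arc-transitivity, every arc $(v,w)$ extends to a straight $2$-arc $(u,v,w)$.

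\begin{claim}
\label{cl:straight}
Let $(u,v,w)$ be straight.
\begin{itemize}
\item[(i)] The subgroup $\langle G_{uv},S_{vw}\rangle$ of $G_v$ does not normalise $V_uV_v$, and it contains an element interchanging $u$ and $w$.
\item[(ii)] $S_{vw}$ does not centralise $[V_v,S_{uv}]$.
\end{itemize}
\end{claim}

\begin{proof}
We may take $(u,v,w)=(y,x,y')$. By Lemma~\ref{lem:sym} the group in (i) is $M$, which proves (i). If $[V_x,S_{xy},S_{xy'}]=1$, then interchanging $y$ and $y'$ gives $[V_x,S_{xy'},S_{xy}]=1$, and so $[S_{xy},S_{xy'}]$ centralises $V_x$. By Lemma~\ref{lem:sym} some element of this group induces a $3$-cycle, contrary to Lemma~\ref{lem:cent}.
\end{proof}

\begin{claim}
\label{cl:shift}
If $(v_0,\ldots,v_b)$ is critical and $(u,v_0,v_1)$ is straight, then $(u,v_0,\ldots,v_{b-1})$ is critical.
\end{claim}

\begin{proof}
Otherwise $V_u\leqslant Q_{b-1}\leqslant S_{b-1,b}$, and Claim~\ref{cl:crit} gives $[V_u,V_b]\leqslant V_0$. Then $V_uV_0$ is normalised by $V_b$ as well as by $G_{uv_0}$. Since $S_{01}=V_bQ_0$ and $Q_0\leqslant G_{uv_0}$, this contradicts Claim~\ref{cl:straight}(i).
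\end{proof}

Apply Claim~\ref{cl:shift} twice and renumber. We obtain a walk $(v_0,\ldots,v_{b+2})$ such that $(v_0,v_1,v_2)$ and $(v_1,v_2,v_3)$ are straight, and $(v_i,\ldots,v_{i+b})$ is critical for $i=0,1,2$. Put $R=[V_0,S_{01}]$. This group is normal in $G_{01}$, and $R\leqslant V_b$ by Claim~\ref{cl:crit}.

\begin{claim}
\label{cl:b}
We have $b=2$, and every straight $2$-arc is critical.
\end{claim}

\begin{proof}
As $b\geqslant2$, the group $V_{b+1}$ centralises $R$. Since $S_{12}=V_{b+1}Q_1$ and $Q_1\leqslant G_{01}$, it follows that $\langle G_{01},S_{12}\rangle$ normalises $R$. Conjugating by an element of this group that interchanges $v_0$ and $v_2$, we get $R=[V_2,S_{12}]\leqslant V_2$. If $b\geqslant3$, then $V_{b+2}$ also centralises $R$, and hence so does $S_{23}=V_{b+2}Q_2$. This contradicts Claim~\ref{cl:straight}(ii). So $b=2$, and the straight $2$-arc $(v_0,v_1,v_2)$ is critical. The straight $2$-arcs form one orbit, so all of them are critical.
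\end{proof}

\begin{claim}
\label{cl:elab}
The group $U=Q_1\cap Q_2$ is elementary abelian, and $Q_1=V_0U$.
\end{claim}

\begin{proof}
We have $V_0\leqslant Q_1\leqslant S_{12}=V_0Q_2$ and $V_1\leqslant U\leqslant S_{23}=V_1Q_3$. By the modular law,
\[
Q_1=V_0U\qquad\text{and}\qquad U=V_1(U\cap Q_3).
\]
Let $a\in V_0$ and $c\in U$. Since $V_1$ is elementary abelian and central in $Q_1$, the second equation gives $c^2\in Q_3$. Also $[a,c^{-1}]\in R\leqslant V_2\leqslant Q_3$. Hence $(ac)^2=[a,c^{-1}]c^2\in Q_3$, which proves that $\Phi(Q_1)\leqslant Q_3$.

Thus $V_3$ centralises $\Phi(Q_1)$. As $S_{12}=V_3Q_1$, the group $V_3$ lies in $G_{12}$ but not in $G_1^{[1]}$. Now $\Phi(Q_1)$ is normal in $G_1$, and its subgroup $\Phi(U)$ is normal in the stabiliser of the edge $\{v_1,v_2\}$. Lemma~\ref{lem:cent}, with $X=\Phi(Q_1)$, forces $\Phi(U)=1$.
\end{proof}

Finally, since $n-1\geqslant3$, there is a neighbour $w$ of $v_1$ for which $(w,v_1,v_0)$ and $(w,v_1,v_2)$ are both straight, and hence critical. So $V_w$ lies in $Q_1$, but in neither $Q_0$ nor $Q_2$. No group is the union of two proper subgroups, so we can pick $t\in V_w\setminus(Q_0\cup Q_2)$. Write $t=ac$ with $a\in V_0$ and $c\in U$. Then $a\notin Q_2$ and $c\in S_{01}\setminus Q_0$.

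Because $t^2=a^2=c^2=1$, the element $c$ commutes with $a$. It also centralises $V_0\cap Q_2$, which lies in the abelian group $U$ and has index $n-2$ in $V_0$. Therefore $|V_0:C_{V_0}(c)|<n-2$. This contradicts Claim~\ref{cl:index}, and Theorem~\ref{thm:main} is proved.\qed

\section{An example}

Morgan \cite[Section 4]{Morgan} obtains pairs with $n=4$ and $G_x^{[2]}\neq1$ from cubic graphs. Such a pair can also be written down directly. Suppose that groups $A$ and $B$ have a common subgroup $C$, that $|B:C|=2$, and that no nontrivial subgroup of $C$ is normal in both $A$ and $B$. By \cite[Lemma 2.1]{MSV}, there is then an arc-transitive pair $(\Gamma,G)$ with $(G_x,G_e,G_{xy})=(A,B,C)$.

Let $N$ be elementary abelian of order $16$ with basis $e_1,\ldots,e_4$, and let $A=N\rtimes\sym(4)$, where $\sym(4)$ permutes the basis. Put $t=(3\,4)$, $z=e_3e_4$ and
\[
C=N\langle t\rangle=\langle e_1\rangle\times\langle e_2\rangle\times\langle e_3,t\rangle .
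\]
The last factor is dihedral of order $8$ with centre $\langle z\rangle$. So $C$ has an automorphism $\sigma$ of order two that sends $e_1$ to $e_1z$, fixes $e_2$, and interchanges $e_3$ and $t$. Let $B=C\rtimes\langle\sigma\rangle$.

The core of $C$ in $A$ is $N$. The core of $N$ in $B$ is $\langle e_1,e_2,z\rangle$, and the core of this group in $A$ is $\langle e_1e_2z\rangle$, which $\sigma$ does not normalise. The triple $(A,B,C)$ therefore yields a pair $(\Gamma,G)$. Its local action is that of $\sym(4)$ on the cosets of $\langle t\rangle$, which is the action on ordered pairs. The three cores are $G_x^{[1]}$, $G_{xy}^{[1]}$ and $G_x^{[2]}$, so $|G_x^{[2]}|=2$.

\end{document}
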